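\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ph}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the $N$-uniform quantitative Tanaka theorem\\ for Kac's particle system with Maxwell molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
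Rousset proved that the conservative Kac $N$-particle system with Maxwell molecules approaches equilibrium in quadratic Wasserstein distance at the rate $t^{-\delta}$, uniformly in $N$ and in the angular kernel, when a moment of order greater than $2(1+\delta)$ is controlled. We give a short proof of his differential inequality, with the same exponents and explicit constants. We keep his coupling and remove the spectral part of his argument. One orthogonal projection replaces the trace inequality for covariance matrices, and one Dirichlet integral replaces the joint law of Wishart eigenvalues. For given exponents, the constant of the original proof vanishes for finitely many $N$. A separate duality argument covers these values too.
\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{Kac's particle system}~

In Kac's model \cite{Kac56}, $N$ velocities in $\R^d$ change through random binary collisions that preserve momentum and energy. For Maxwell molecules all pairs collide at the same rate. The equilibrium $\pi_\infty$ is the uniform law on the sphere fixed by the conserved quantities. The problem is to estimate how fast the law $\pi_t$ of the system approaches $\pi_\infty$, with bounds that survive the limit $N\to+\infty$.

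\paragraph{Context}~

Tanaka \cite{Tan78} showed by coupling that the quadratic Wasserstein distance does not increase along the Boltzmann equation for Maxwell molecules. Rousset \cite[Theorem 1.6]{Rou14} obtained a rate, directly for the particle system in dimension $d\geq3$. Let $W(\pi)$ be the permutation-symmetrized Wasserstein distance from $\pi$ to $\pi_\infty$, and $M(\pi)$ the velocity moment of order $2q(1+\delta)$, where $\delta>0$ and $q>1$. His theorem reads
\[
\boxed{\frac{\dd^+}{\dd t}W(\pi_t)\leq-k_{\delta,q,N}\,M(\pi_t)^{-1/(2q\delta)}\,W(\pi_t)^{1+1/\delta},\qquad \liminf_{N\to+\infty}k_{\delta,q,N}>0.}
\]
His proof has four parts.
\begin{enumerate}[(i)]
\item The gain of a parallel coupling of collisions is computed in spherical coordinates.
\item The distance between two configurations is bounded by the mean squared area spanned by their relative velocities, times $\kappa=(1-\lambda_{\max})^{-1}$. Here $\lambda_{\max}$ is the top eigenvalue of an empirical covariance. This uses a full expansion in covariance matrices and a trace inequality.
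\item H\"older's inequality, applied in several stages, relates the areas to the gain.
\item The moments of $\kappa$ at equilibrium are estimated from the joint density of Wishart eigenvalues and the asymptotics of its normalizing constant.
\end{enumerate}

\paragraph{Literature}~

\emph{Rousset's method.} Fournier and Guillin \cite[Section 9]{FouGui15} adapt the argument to the particle system of the Landau equation. They clarify some points but follow \cite{Rou14} closely, including its main inequality. Cortez and Fontbona \cite{CorFon15} build on the theorem to prove propagation of chaos uniformly in time. We know of no proof along other lines.

\emph{Other estimates.} The spectral gap of the three-dimensional model is determined in \cite{CarGerLos08}. Mischler and Mouhot \cite{MisMou13} deduce $N$-uniform relaxation from propagation of chaos. Hauray \cite{Hau15} has a very short coupling proof of $N$-uniform contraction, for a different cost and for the one-dimensional model with uniform angles.

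\paragraph{Motivation of the paper}~

The difficulty of \cite{Rou14} lies in parts (ii) and (iv). Our aim is to show that neither needs eigenvalues. The overall plan remains Rousset's: parallel coupling, comparison with squared areas, positive correlation of optimally labelled configurations, and H\"older's inequality. Every step is proved here, and no result of \cite{Rou14} is assumed.

\paragraph{Summary of results}~

Write $\av{\,\cdot\,}$ for the average over a particle and an independent starred particle, and $\abs{x\wedge y}$ for the area of the parallelogram spanned by $x$ and $y$. For centered configurations $u,v$ of unit energy we prove the polynomial inequality
\[
\boxed{\av{\abs{u\wedge u_*}^2}\,\bigl(1-\av{u\cdot v}^2\bigr)\leq\av{\abs{(u-u_*)\wedge(v-v_*)}^2}.}
\]
The right-hand side does not change when a multiple of $u$ is subtracted from $v$. Once $v$ is made orthogonal to $u$, the only cross term that matters is a square. This replaces (ii).

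At equilibrium, the factor $\av{\abs{u\wedge u_*}^2}$ is a convex combination of $d$ Beta variables, so Jensen's inequality bounds its negative moments. This replaces (iv), and gives a non-asymptotic constant independent of $d$ and $N$. Parts (i) and (iii) shrink to a computation with one reflection and a single H\"older inequality.

This proves the theorem for every $N$ for which the constant of \cite{Rou14} is nonzero. That constant vanishes for small $N$ (Remark~\ref{rem:zero}), although the theorem is stated there without restriction. To obtain the statement as printed, we add an exponential estimate for fixed $N$.

\paragraph{Contents}~

Section~\ref{sec:not} fixes the notation and states the results. Section~\ref{sec:coupl} treats one coupled collision, and Section~\ref{sec:area} the area inequality. Sections~\ref{sub:holder}--\ref{sub:main} complete the proof in the range covered by \cite{Rou14}. Sections~\ref{sub:pot}--\ref{sub:fixed} are needed only for the remaining small values of $N$.

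\section{Notation and precise results}\label{sec:not}

\subsection{Kinetic theory}

Throughout, $d\geq3$ and $N\geq2$. For $u,v\in(\R^d)^N$ we set
\[
\av{o(u,v,u_*,v_*)}=\frac1{N^2}\sum_{i,j=1}^N o(u_i,v_i,u_j,v_j),\qquad [u,v]=\av{u\cdot v},\qquad \|u\|^2=[u,u].
\]
The centered configurations, $\av u=0$, form a Euclidean space. Its unit sphere $\calS$ is the state space, and $\pi_\infty$ is the uniform law on $\calS$. We use the two integers
\[
n=d(N-1),\qquad m=(d-1)(N-2),
\]
the first being the dimension of that space. For a matrix, $\abs{\,\cdot\,}$ is the Hilbert--Schmidt norm.

A \emph{$\theta$-collision} maps $u\in\calS$ to a random $u'\in\calS$ as follows. Draw $(i,j)$ uniformly in $\{1,\dots,N\}^2$. Write $a=u_i-u_j=\abs a e$ with $\abs e=1$, where $e$ is a fixed unit vector if $a=0$. Draw $\xi$ uniformly on the unit sphere of $e^\perp$, and set
\begin{equation}\label{eq:coll}
a'=\abs a(\cos\theta\,e+\sin\theta\,\xi),\qquad u_i'=\tfrac12(u_i+u_j+a'),\qquad u_j'=\tfrac12(u_i+u_j-a').
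\end{equation}
The other velocities are unchanged. Call $P_\theta$ this Markov kernel. Under $\pi_\infty$ and for $i\neq j$, the direction $e$ is uniform given the quantities that the collision preserves. Hence $P_\theta$ is reversible with respect to $\pi_\infty$.

Kac's system with angular kernel $\beta$, a positive measure on $[0,\pi]$, has generator
\begin{equation}\label{eq:gen}
\calL=\frac N2\int(P_\theta-\Id)\,\beta(\dd\theta),\qquad\text{where}\quad\int\sin^2\theta\,\beta(\dd\theta)=1 .
\end{equation}
This is the normalization of \cite{Rou14}. The law at time $t$ is denoted $\pi_t$. We speak of \emph{cut-off} when $\beta$ is finite.

All our statements concern the system up to relabelling, so we may take $\pi_0$, and then $\pi_t$, exchangeable. The angles $\theta$ and $\pi-\theta$ differ only by an exchange of the labels $i,j$. We may therefore also take $\beta$ to be carried by $(0,\pi/2]$.

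\subsection{Coupling}

Equip $\calS/{\rm Sym}_N$ with the distance $\min_\sigma\|u-v_\sigma\|$, where $v_\sigma$ is $v$ relabelled by the permutation $\sigma$. Let $W(\pi)$ be the corresponding quadratic Wasserstein distance between $\pi$ and $\pi_\infty$. The mean of $[u,v_\sigma]$ over $\sigma$ is $\av u\cdot\av v=0$, so
\begin{equation}\label{eq:pos}
\max_\sigma\,[u,v_\sigma]\geq0\qquad\forall u,v\in\calS.
\end{equation}

Let $\pi$ be exchangeable. Take an optimal coupling on the quotient, choose labels that realize the distance, and apply the same independent uniform permutation to both configurations. This gives $U\sim\pi_\infty$ and $V\sim\pi$, which we call an \emph{optimal pair}. By \eqref{eq:pos}, $[U,V]\in[0,1]$ almost surely. Hence
\begin{equation}\label{eq:opt}
W(\pi)^2=2\,\E\bigl(1-[U,V]\bigr)\leq2\,\E\bigl(1-[U,V]^2\bigr)\leq2 .
\end{equation}
In particular $W(\pi)$ is also the ordinary Wasserstein distance for the norm $\|\cdot\|$.

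We write $\frac{\dd^+}{\dd t}$ and $\frac{\dd^-}{\dd t}$ for the upper right and upper left Dini derivatives. The following routine lemma reduces everything to the cut-off case.

\begin{Lem}\label{lem:cut}
Let $\Phi\geq0$ be a weakly continuous function of $\pi$ that vanishes where $W$ does. Suppose that all flows with cut-off satisfy $\frac{\dd^+}{\dd t}W(\pi_t)^2\leq-2W(\pi_t)\Phi(\pi_t)$ for $t>0$, or that they all satisfy this bound for $\frac{\dd^-}{\dd t}$. Then every flow satisfies $\frac{\dd^+}{\dd t}W(\pi_t)\leq-\Phi(\pi_t)$ for $t\geq0$.
\end{Lem}

\begin{proof}
Since $\calS$ is compact, $W$ is weakly continuous. With cut-off, either hypothesis therefore integrates to
\begin{equation}\label{eq:int}
W(\pi_{t+h})^2-W(\pi_t)^2\leq-2\int_t^{t+h}W(\pi_\tau)\Phi(\pi_\tau)\,\dd\tau .
\end{equation}
For general $\beta$ we use the closure of the moment equations, as in \cite{IkeTru56}. In \eqref{eq:coll}, the odd moments of $\abs a\xi\cdot z$ vanish, and its moment of order $2\ell$ is a constant times $(\abs a^2\abs z^2-(a\cdot z)^2)^\ell$. So $P_\theta$ preserves the polynomials of degree at most any given integer, and $P_\theta-\Id=O(\theta^2)$ on this finite-dimensional space. There, $\calL$ is the limit as $\varepsilon\to0$ of the generators obtained by restricting $\beta$ to $[\varepsilon,\pi/2]$ and normalizing. Thus $\pi_t$ is weakly continuous in $t$ and is the weak limit of flows with cut-off, and \eqref{eq:int} passes to the limit.

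If $W(\pi_t)>0$, divide \eqref{eq:int} by $h\,(W(\pi_{t+h})+W(\pi_t))$ and let $h\to0$. If $W(\pi_t)=0$, then \eqref{eq:int} shows that $W$ stays zero.
\end{proof}

\subsection{Results}

The exterior product is bilinear and antisymmetric, with
\[
(x\wedge y)\cdot(x'\wedge y')=(x\cdot x')(y\cdot y')-(x\cdot y')(y\cdot x').
\]
For $u\in\calS$ we set
\[
C=\av{u\otimes u},\qquad \chi(u)=\av{\abs{u\wedge u_*}^2}=1-\abs C^2 .
\]

\begin{Pro}[Area inequality]\label{pro:area}
For all $u,v\in\calS$,
\[
\chi(u)\,\bigl(1-[u,v]^2\bigr)\leq\av{\abs{(u-u_*)\wedge(v-v_*)}^2}.
\]
\end{Pro}

Given $\delta>0$ and $q>1$, define
\[
p=\frac q{q-1},\qquad r=p(1+2\delta),\qquad M(\pi)=\int_\calS\av{\abs v^{2q(1+\delta)}}\pi(\dd v)\geq1 .
\]

\begin{The}[Rousset]\label{th:main}
Let $d\geq3$, $N\geq2$, $\delta>0$ and $q>1$. There is an explicit constant $k_{\delta,q,N}>0$, independent of $\pi_0$ and of the kernel $\beta$ in \eqref{eq:gen}, such that for all $t\geq0$
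\begin{equation}\label{eq:main}
\frac{\dd^+}{\dd t}W(\pi_t)\leq-k_{\delta,q,N}\,M(\pi_t)^{-1/(2q\delta)}\,W(\pi_t)^{1+1/\delta}.
\end{equation}
Moreover,
\begin{equation}\label{eq:k}
k_{\delta,q,N}\geq\frac1{55}\bigl(21\sqrt r\,\bigr)^{-1-1/\delta}\qquad\text{whenever}\quad(d-1)(N-2)\geq12\,r .
\end{equation}
In particular $\liminf_{N\to+\infty}k_{\delta,q,N}>0$, with a lower bound that degenerates polynomially as $q\to1$.
\end{The}

The last result is used only when $m\leq2r$, where the proof in \cite{Rou14} gives the constant $0$.

\begin{Pro}[Fixed number of particles]\label{pro:fixed}
For all $d\geq3$, $N\geq2$, $\beta$, $\pi_0$ and $t\geq0$,
\[
\frac{\dd^+}{\dd t}W(\pi_t)\leq-\frac{W(\pi_t)}{11000\,dN^2}.
\]
\end{Pro}

\section{Parallel coupling of one collision}\label{sec:coupl}

For two configurations $u,v$ and a pair $(i,j)$, we write from now on
\[
a=u_i-u_j=\abs ae,\qquad b=v_i-v_j=\abs bf,\qquad D=\abs a\abs b-a\cdot b\geq0 .
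\]
Inside $\av{\,\cdot\,}$ these quantities are averaged over $(i,j)$. We use the coupling of Tanaka and Rousset, written by means of a reflection. For $d=3$ the optimal coupling of the collision circles is computed in \cite{CorFon15}.

\begin{Def}
Let $c=e\cdot f$. Put $H=\Id-(e+f)\otimes(e+f)/(1+c)$ if $c>-1$, and $H=\Id$ if $c=-1$. In a \emph{coupled $\theta$-collision}, $u$ and $v$ use the same pair $(i,j)$, and $v$ uses $H\xi$ where $u$ uses $\xi$.
\end{Def}

The matrix $H$ is symmetric and orthogonal, and $He=-f$. So $H\xi$ is uniform on the unit sphere of $f^\perp$, and $v$ does undergo a $\theta$-collision.

\begin{Lem}\label{lem:coupl}
In a coupled $\theta$-collision, $[u',v']\geq[u,v]$ almost surely, and
\[
\E[u',v']-[u,v]\geq\frac{d-2}{d-1}\,\frac{\sin^2\theta}{2N}\,\av D .
\]
\end{Lem}

\begin{proof}
The sums $u_i+u_j$ and $v_i+v_j$ are preserved, and $e\cdot H\xi+\xi\cdot f=0$. Hence
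\[
[u',v']-[u,v]=\frac{a'\cdot b'-a\cdot b}{2N}=\frac{\sin^2\theta}{2N}\abs a\abs b\,(\xi\cdot H\xi-c).
\]
If $c=-1$, the last factor equals $1-c$. Otherwise it equals $1-c-(\xi\cdot f)^2/(1+c)$. The variable $(\xi\cdot f)^2$ is at most $1-c^2$ and has mean $(1-c^2)/(d-1)$. The factor is thus nonnegative, with mean $\frac{d-2}{d-1}(1-c)$.
\end{proof}

\section{The area inequality}\label{sec:area}

\begin{proof}[Proof of Proposition~\ref{pro:area}]
Let $w=v-[u,v]\,u$. Then $\av w=0$, $\av{u\cdot w}=0$ and $\|w\|^2=1-[u,v]^2$. Moreover,
\[
(u-u_*)\wedge(v-v_*)=(u-u_*)\wedge(w-w_*)=(u\wedge w+u_*\wedge w_*)-(u\wedge w_*+u_*\wedge w).
\]
The last parenthesis has mean zero in each particle separately, so it is orthogonal to the one before it. (This is Hoeffding's decomposition \cite{Hoe48}.) Therefore
\[
\av{\abs{(u-u_*)\wedge(v-v_*)}^2}\geq2\av{\abs{u\wedge w_*}^2}+2\av{(u\wedge w_*)\cdot(u_*\wedge w)}.
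\]
The last average equals $\abs{\av{u\otimes w}}^2-\av{u\cdot w}^2$. It is nonnegative because $\av{u\cdot w}=0$. Finally, every unit vector $z$ satisfies
\[
2\av{\abs{u\wedge z}^2}=2-2\,z\cdot Cz=\chi(u)+\abs{C-z\otimes z}^2\geq\chi(u).
\]
By homogeneity, $2\av{\abs{u\wedge w_*}^2}\geq\chi(u)\|w\|^2$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{One H\"older inequality}\label{sub:holder}

The equilibrium enters only through the number
\[
A=\E\Bigl(\chi(U)^{-r}\av{\abs{U-U_*}^{2p(1+\delta)}}\Bigr),\qquad U\sim\pi_\infty .
\]

\begin{Lem}\label{lem:holder}
If $A<+\infty$, every optimal pair $(U,V)$ for $\pi$ satisfies
\[
\E\av D\geq2^{-3-3/(2\delta)}A^{-1/(2p\delta)}\,M(\pi)^{-1/(2q\delta)}\,W(\pi)^{2+1/\delta}.
\]
\end{Lem}

\begin{proof}
Let $\alpha=2\delta/(1+2\delta)$. The squared area $\abs{a\wedge b}^2=D\,(\abs a\abs b+a\cdot b)$ is at most $2D\abs a\abs b$ and at most $\abs a^2\abs b^2$. It is thus at most $(2D)^\alpha(\abs a\abs b)^{2-\alpha}$. By \eqref{eq:opt} and Proposition~\ref{pro:area},
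\[
\frac{W(\pi)^2}2\leq\E\av{\frac{\abs{a\wedge b}^2}{\chi(U)}}\leq\E\av{(2D)^\alpha\,\bigl(\chi(U)^{-r}\abs a^{2p(1+\delta)}\bigr)^{\frac{1-\alpha}p}\bigl(\abs b^{2q(1+\delta)}\bigr)^{\frac{1-\alpha}q}}.
\]
The three outer exponents add up to $1$. Apply H\"older's inequality for $\E\av{\,\cdot\,}$, use $\E\av{\abs b^{2q(1+\delta)}}\leq2^{2q(1+\delta)}M(\pi)$, and raise to the power $1/\alpha$:
\[
\bigl(W(\pi)^2/2\bigr)^{1+1/(2\delta)}\leq2\,\E\av D\;A^{1/(2p\delta)}\;2^{1+1/\delta}M(\pi)^{1/(2q\delta)}.\qedhere
\]
\end{proof}

\subsection{Moments at equilibrium}\label{sub:mom}

\begin{Lem}\label{lem:mom}
If $m>2r$, then $A<+\infty$. If $m\geq12r$, then $A\leq6^r(9r)^{p(1+\delta)}$.
\end{Lem}

\begin{proof}
Write $U=G/\|G\|$, where the coordinate rows $G^1,\dots,G^d$ are independent standard Gaussian vectors in the $(N-1)$-dimensional space of centered scalar configurations. Then $C$ is the Gram matrix of the rows $U^1,\dots,U^d$. Let
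\[
B_\mu=\sum_{\nu=1}^d\bigl(C_{\nu\nu}-C_{\mu\nu}^2/C_{\mu\mu}\bigr)
\]
be the sum of the squared distances from these rows to the line $\R U^\mu$. Then
\[
\chi(U)=\sum_\mu C_{\mu\mu}B_\mu,\qquad\sum_\mu C_{\mu\mu}=1 .
\]
Condition on $G^1$ and split the other rows orthogonally to $G^1$ and along it, as in the first step of Bartlett's decomposition. This writes $\|G\|^2$ as a sum of three independent chi-square variables, with $N-1$, $m$ and $d-1$ degrees of freedom. So $(C_{11},B_1,1-C_{11}-B_1)$ has the Dirichlet law with parameters $(\frac{N-1}2,\frac m2,\frac{d-1}2)$, whose sum is $\frac n2$. For $0<\gamma<m/2$, Jensen's inequality and the Dirichlet integral give
\begin{equation}\label{eq:neg}
\E\,\chi(U)^{-\gamma}\leq d\;\E\bigl(C_{11}B_1^{-\gamma}\bigr)=\frac{\Gamma(\frac m2-\gamma)\,\Gamma(\frac n2+1)}{\Gamma(\frac m2)\,\Gamma(\frac n2+1-\gamma)}.
\end{equation}
Velocities are bounded on $\calS$, so the first claim follows.

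Now let $m\geq12r$ and $\ell=\lceil2r\rceil$, so that $\ell\leq3r\leq m/4$. Since $d,N\geq3$, we have $n\leq3m$. Hence \eqref{eq:neg} yields
\[
\E\,\chi(U)^{-\ell}\leq\Bigl(\frac n{m-2\ell}\Bigr)^\ell\leq6^\ell .
\]
For $i\neq j$, the variable $\abs{U_i-U_j}^2/(2N)$ is the squared norm of the projection of $U$ on a $d$-dimensional subspace. Its law is ${\rm Beta}(\frac d2,\frac{n-d}2)$, so
\[
\E\abs{U_i-U_j}^{2\ell}=(2N)^\ell\prod_{h=0}^{\ell-1}\frac{d+2h}{n+2h}\leq\Bigl(\frac{2Nd\ell}n\Bigr)^\ell\leq(9r)^\ell .
\]
Both $r$ and $p(1+\delta)$ are at most $\ell/2$. The second claim therefore follows from the Cauchy--Schwarz and Jensen inequalities.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sub:main}

{\bf Step 1: The coupled process.} Assume cut-off and fix $t$. Start from an optimal pair $(U,V)$ for $\pi_t$, and perform coupled $\theta$-collisions at rate $\frac N2\beta(\dd\theta)$. After a time $h$ we have a coupling $(U_h,V_h)$ of $\pi_\infty$ and $\pi_{t+h}$. So $W(\pi_{t+h})^2\leq2-2\,\E[U_h,V_h]$, with equality at $h=0$. The jump rate is finite, and Lemma~\ref{lem:coupl} with \eqref{eq:gen} gives
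\begin{equation}\label{eq:crea}
\frac{\dd^+}{\dd t}W(\pi_t)^2\leq-\frac{d-2}{2(d-1)}\,\E\av D .
\end{equation}

{\bf Step 2: The case $m>2r$.} By Lemma~\ref{lem:mom}, $A$ is finite. Insert Lemma~\ref{lem:holder} into \eqref{eq:crea} and apply Lemma~\ref{lem:cut}. This proves \eqref{eq:main} for every kernel, with
\[
k_{\delta,q,N}=\frac{d-2}{d-1}\,2^{-5-3/(2\delta)}A^{-1/(2p\delta)}>0 .
\]
If $m\geq12r$, Lemma~\ref{lem:mom} gives $k_{\delta,q,N}\geq\frac1{384}\,48^{-1/(2\delta)}(3\sqrt r)^{-1-1/\delta}$. This implies \eqref{eq:k}, because $\sqrt{48}\leq7$ and $384\leq7\cdot55$.

{\bf Step 3: The case $m\leq2r$.} Since $W\leq\sqrt2$ and $M\geq1$, Proposition~\ref{pro:fixed}, proved below, gives \eqref{eq:main} with $k_{\delta,q,N}=2^{-1/(2\delta)}/(11000\,dN^2)$.\qed

\begin{Rem}\label{rem:zero}
Steps 1 and 2 cover every case that the original proof covers. The constant of \cite[Section 4.3]{Rou14} is a multiple of a negative power of an expectation that is at least $\E\kappa^r$, where $\kappa^{-1}=1-\lambda_{\max}(C)$. Now
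\[
\kappa^{-1}\leq1-(C^2)_{11}/C_{11}=B_1,
\]
and $B_1$ has the law ${\rm Beta}(\frac m2,\frac{n-m}2)$, or vanishes if $N=2$. So that constant is zero when $m\leq2r$. The cause is the set of nearly collinear configurations, where $\chi$ is small. The next two subsections show that the cost of an \emph{optimal} pair cannot concentrate there unless $W$ decreases quickly.
\end{Rem}

\subsection{Small systems: two lemmas}\label{sub:pot}

The first lemma says that collisions push a configuration away from the collinear set.

\begin{Lem}\label{lem:lyap}
Let $N\geq3$. In a $\theta$-collision,
\[
\abs{\chi(u')-\chi(u)}\leq3\sin\theta,\qquad \E\chi(u')-\chi(u)\geq\frac{\sin^2\theta}{3N}\bigl(1-9\chi(u)\bigr).
\]
\end{Lem}

\begin{proof}
We have $C'-C=(a'\otimes a'-a\otimes a)/(2N)$, so $\abs{C'-C}^2=\abs a^4\sin^2\theta/(2N^2)$. The first bound follows from $\abs a^2\leq2N$ and $\abs C,\abs{C'}\leq1$.

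Next, $\xi\otimes\xi$ has mean $(\Id-e\otimes e)/(d-1)$, and $\av{a\otimes a}=2C$. Hence $\E(C'-C)=\frac{\sin^2\theta}{N(d-1)}(\Id-dC)$. Expanding $\abs{C'}^2$ gives
\[
\E\chi(u')-\chi(u)=\frac{2\sin^2\theta}N\Bigl(1-\frac d{d-1}\chi(u)-\frac{\av{\abs a^4}}{4N}\Bigr).
\]
By centering, $\abs{u_i}^2\leq(N-1)(N-\abs{u_i}^2)$, that is, $\abs{u_i}^2\leq N-1$. Therefore
\[
\av{\abs a^4}=2\av{\abs u^4}+2+4\abs C^2\leq2N+4\leq\tfrac56\cdot4N.
\]
Since $d/(d-1)\leq3/2$, the second bound follows.
\end{proof}

The second lemma regularizes a Kantorovich potential. Its ideas are adapted from the stability theory of optimal transport: the use of the Fenchel--Young remainder \cite{Car23}, the regularization of potentials \cite{WanWan26}, and gradient bounds for differences of convex functions \cite{DelMer21}.

Let $\psi$ be continuous and permutation invariant on $\calS$. For $0\leq s<1$, define the Lipschitz function
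\[
\ph_s(u)=\max_{v\in\calS}\bigl\{(1-s)[u,v]-\psi(v)\bigr\},\qquad u\in\calS .
\]
It is differentiable at $\pi_\infty$-almost every $u$. At such a point, any maximizer $v$ satisfies $\nabla\ph_s(u)=(1-s)(v-[u,v]u)$. It also satisfies $[u,v]\geq0$, by \eqref{eq:pos} and the invariance of $\psi$. So $\lambda_s(u)=[u,v]\in[0,1]$ does not depend on the maximizer, and
\[
\rho_s:=1-\lambda_s^2=(1-s)^{-2}\|\nabla\ph_s\|^2 .
\]

\begin{Lem}\label{lem:pot}
Let $0<s\leq1/(4n)$. For almost every $u$ and every $v$,
\begin{equation}\label{eq:gap}
\ph_0(u)+\psi(v)\geq(1-s)[u,v]+s\lambda_s(u).
\end{equation}
Moreover $\rho_s\geq\rho_0$ almost everywhere, and $\int(\rho_s-\rho_0)\,\dd\pi_\infty\leq4ns\int\rho_0\,\dd\pi_\infty$.
\end{Lem}

\begin{proof}
Testing each of the two maxima with a maximizer of the other gives
\[
s\lambda_s\leq\ph_0-\ph_s\leq s\lambda_0 .
\]
This yields $\rho_s\geq\rho_0$. Together with $\ph_s(u)+\psi(v)\geq(1-s)[u,v]$, it yields \eqref{eq:gap}. It also shows that $\eta=\ph_s-\ph_0+s$ satisfies $0\leq\eta\leq s(1-\lambda_s)\leq s\rho_s$.

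The function $u\mapsto[u,v]$ has spherical Laplacian $-(n-1)[u,v]\geq-(n-1)$. A continuous supremum of subsolutions is a subsolution. Thus $\Delta\ph_s$ and $\Delta\ph_0$ are at least $-(n-1)$ in the sense of distributions. Testing against the nonnegative Lipschitz function $\eta$, with integrals taken under $\pi_\infty$, we get
\[
(1-s)^2\int\rho_s-\int\rho_0=\int[\nabla\eta,\nabla(\ph_s+\ph_0)]\leq2(n-1)\int\eta\leq2(n-1)s\int\rho_s .
\]
Hence $\int(\rho_s-\rho_0)\leq2ns\int\rho_s$. As $2ns\leq1/2$, this gives $\int\rho_s\leq2\int\rho_0$, and the claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:fixed}}\label{sub:fixed}

By Lemma~\ref{lem:cut} we may assume cut-off. If $N=2$, then $\av D=\|U-V\|^2$ and \eqref{eq:crea} suffices. Let $N\geq3$, fix $t>0$, and let $(U,V)$ be an optimal pair for $\pi_t$.

{\bf Step 1: Duality.} Kantorovich duality on the compact space $\calS$ \cite[Theorem 5.10]{Vil09} provides continuous functions $\ph,\psi$ with $\ph(u)+\psi(v)\geq[u,v]$ everywhere, and with equality almost surely at $(U,V)$. Averaging both functions over permutations, and then lowering $\ph$ to $\ph_0$, preserves the inequality and does not increase $\E\ph(U)+\E\psi(V)$. We may thus take $\psi$ invariant and $\ph=\ph_0$. Then $\lambda_0(U)=[U,V]$ almost surely, and by \eqref{eq:opt}
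\[
R:=\E\rho_0(U)\geq W(\pi_t)^2/2 .
\]
Let $(U',V')$ result from a coupled $\theta$-collision, and put
\begin{equation}\label{eq:g}
g_\theta=\ph_0(U')+\psi(V')-[U,V]\;\geq\;[U',V']-[U,V]\;\geq\;0 .
\end{equation}
Since $U'\sim\pi_\infty$, we have $\E g_\theta=\E(\psi(V')-\psi(V))$. For every $\tau$,
\[
W(\pi_\tau)^2\geq2-2\int\ph_0\,\dd\pi_\infty-2\int\psi\,\dd\pi_\tau,
\]
with equality at $\tau=t$. Letting $\tau\uparrow t$ gives
\begin{equation}\label{eq:left}
\frac{\dd^-}{\dd t}W(\pi_t)^2\leq-2\int\calL\psi\,\dd\pi_t=-N\int\E g_\theta\,\beta(\dd\theta).
\end{equation}

{\bf Step 2: Variation of the cost in one collision.} Let $0<s\leq1/(4n)$. By \eqref{eq:gap} and $[U',V']\geq[U,V]$, we have $g_\theta\geq s(\lambda_s(U')-\lambda_0(U))$. Hence $\rho_0(U)-\rho_s(U')\leq2g_\theta/s$, and Lemma~\ref{lem:pot} gives
\begin{equation}\label{eq:var}
\E\bigl(\rho_0(U)-\rho_0(U')\bigr)^+\leq\frac2s\,\E g_\theta+4nsR .
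\end{equation}

{\bf Step 3: Conclusion.} By reversibility, $(U,U')$ and $(U',U)$ have the same law. With Lemma~\ref{lem:lyap}, this gives
\begin{align*}
\frac{\sin^2\theta}{3N}\Bigl(R-9\,\E\bigl(\rho_0(U)\chi(U)\bigr)\Bigr)&\leq\E\Bigl(\rho_0(U)\bigl(\chi(U')-\chi(U)\bigr)\Bigr)\\
&=\tfrac12\,\E\Bigl(\bigl(\rho_0(U)-\rho_0(U')\bigr)\bigl(\chi(U')-\chi(U)\bigr)\Bigr)\\
&\leq3\sin\theta\;\E\bigl(\rho_0(U)-\rho_0(U')\bigr)^+\\
&\leq432\,nN\,\E g_\theta+\frac{\sin^2\theta}{6N}R .
\end{align*}
The last line is \eqref{eq:var} with $s=\sin\theta/(72nN)$.

Proposition~\ref{pro:area} and $\abs a\abs b\leq2N$ give $\rho_0(U)\chi(U)\leq4N\av D$. By \eqref{eq:g} and Lemma~\ref{lem:coupl}, it follows that $\sin^2\theta\;\E(\rho_0(U)\chi(U))\leq16N^2\,\E g_\theta$. Since $n\geq6$, we obtain
\[
\frac{\sin^2\theta}{6N}R\leq(432\,nN+48N)\,\E g_\theta\leq440\,nN\,\E g_\theta .
\]
Inserting this into \eqref{eq:left} yields
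\[
\frac{\dd^-}{\dd t}W(\pi_t)^2\leq-\frac R{2640\,nN}\leq-\frac{2\,W(\pi_t)^2}{11000\,dN^2}.
\]
Lemma~\ref{lem:cut} completes the proof.\qed

\end{document}
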